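\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sm}{\mathbb S}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\rate}{\mathrm{rate}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Adapted Empirical Measures in Continuous Time:\\ Minimax Rates for Diffusions on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

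\begin{abstract}
We consider the estimation of the law of an $\R^d$-valued diffusion from $N$ independent paths, with the error measured in adapted Wasserstein distance on $C([0,1];\R^d)$. We construct an adapted empirical measure in continuous time and prove that it is minimax optimal. Let the diffusion matrix be uniformly elliptic, Lipschitz in space and $\frac12$-H\"older in time. Let the drift be bounded, $\beta$-H\"older in space with $\beta\in[0,1]$, and only measurable in time. Then the minimax risk has exact order
\[
N^{-\frac{1+\beta}{d+2+2\beta}}+N^{-\frac1d}.
\]
In particular, the rate $N^{-1/(d+2)}$ requires no regularity of the drift. The optimal rate is also attained when the paths are observed at polynomially many times. For path-dependent Lipschitz coefficients, no estimator has a polynomial rate.
\end{abstract}

\section{Introduction}

A stochastic model estimated from data is usually meant for decisions made over time, such as when to stop or how to hedge. The values of these problems depend on the flow of information, which the Wasserstein distance ignores. The adapted Wasserstein distance $\AW$ controls them in a Lipschitz way, in discrete and in continuous time; see \cite{BBBE}. It is therefore a basic question how accurately the law of a process can be estimated in $\AW$ from $N$ sample paths.

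For processes with $T$ time steps, Backhoff et al.\ \cite{BBBW} and Acciaio and Hou \cite{AH} show that the adapted empirical measure converges at rate $N^{-1/(dT)}$ when $d\ge3$. The motivating examples in \cite{AH} are discretized SDEs. The bounds, however, become void as the time grid is refined, and so they say nothing about the SDEs themselves. Continuous time also brings a new obstruction: no sequence of finitely supported laws converges to Wiener measure in $\AW$; see \cite{HYb}.

In this paper we determine the optimal rate of estimation for uniformly elliptic diffusions on $\R^d$, with unknown drift, volatility and initial law.

The first main contribution is an adapted empirical measure in continuous time. It is the law of a particle which follows a local average of the increments of the sample paths, and which receives independent noise to make up the missing variance. For drifts that are $\beta$-H\"older in space, we prove that its expected error is at most a constant times
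\begin{equation}\label{eq:rate}
\rate(N)=N^{-\frac{1+\beta}{d+2+2\beta}}+N^{-\frac1d}.
\end{equation}
The case $\beta=0$ covers all bounded measurable drifts. For Lipschitz drifts and $d\ge4$ the rate is $N^{-1/d}$, so the whole process, with its filtration, is estimated at the Wasserstein rate of a single marginal. An Euler version of the estimator has the same rate and uses only $T$-step paths, with a constant that does not depend on $T\ge N^8$.

The second main contribution is a matching lower bound for all estimators. It holds even if the starting point is known and the uniform cost is replaced by the weaker integrated cost. We also show that the Markov property is what makes a polynomial rate possible.

The upper bound cannot come from an $L^2$ estimate of the drift, since the drift may oscillate arbitrarily fast in time. We instead compare the estimator with a diffusion whose drift is mollified at scale $h$. Regularization by noise reduces the cost of this mollification from $h^\beta$ to $h^{1+\beta}$. The main difficulty is that the statistical error must then be integrated along the estimated process, which depends on the same data. We resolve it by showing that, after a controlled change of measure, the marginals of the estimator are dominated by the kernel density estimate of the sample plus a constant (Lemma~\ref{lem:dom}). As a result, no lower bound on the true density is needed.

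\medskip
\noindent{\bf Organization of the paper.}
Related work is discussed below. Section~\ref{sec:main} defines the estimators and states the results, and Section~\ref{sec:prep} collects the analytic tools. The moment estimate is proved in Section~\ref{sec:moment} and extended to discrete observations in Section~\ref{sec:discrete}. The lower bounds are proved in Section~\ref{sec:lower}.

\subsection{Related literature}

\subsubsection*{Estimation under adapted Wasserstein distance.}
The problem goes back to Pflug and Pichler \cite{PfPi}. After \cite{BBBW,AH}, rates were obtained for smoothed empirical measures \cite{Hou,LPW}, for smooth densities \cite{AHP} and for dependent samples \cite{MW}. For Markov chains with Lipschitz kernels and $d\ge3$, \cite{BBBW} obtains $N^{-1/(2d)}$, with a constant depending on $T$. All these results concern a fixed finite number of steps.

In continuous time, the closest work is by He and Yuan. They show that the empirical measure of an It\^o process converges at rate $(\log N)^{-1/2}$ in Wasserstein distance \cite{HYa}, and that it fails to converge in adapted distances even for Brownian motion \cite{HYb}. In \cite{HYb} they also construct trees that converge at logarithmic rates in a relaxed adapted distance. That construction samples from the true conditional laws, so it is not an estimator from i.i.d.\ paths. To our knowledge, no rate for such an estimator was known.

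\subsubsection*{Statistics and stability of diffusions.}
Drift estimation from many paths is studied under pointwise or $L^2$ loss in \cite{CG,DH,MR}. We use Nadaraya--Watson weights, as do \cite{DH,MR}, and generating paths from nearby observations is the idea of the local bootstrap \cite{PaPo}. The first exponent in \eqref{eq:rate} equals the Wasserstein exponent for $\beta$-smooth densities \cite{NB} in the parabolic dimension $d+2$.

Our stability argument uses the transformation of Zvonkin and Veretennikov \cite{Zv,Ve}. That it gives stability in negative Sobolev norms of the drift is shown by Galeati and Ling \cite{GL}, and Lemmas~\ref{lem:zv} and~\ref{lem:couple} adapt this idea. The equation for conditional laws in Lemma~\ref{lem:dom} is classical, see \cite{KX}, as is the entropy argument of Lemma~\ref{lem:fisher}, see \cite[Section~7.4]{BKRS}. Comparing quadratic variations under bi-causal couplings, as in Section~\ref{sec:lower}, appears in \cite{BBBE,BT}.

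\section{Settings and main results}\label{sec:main}

Let $d\ge1$ and $N\ge2$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices. For $x\in C([0,1];\R^d)$, let $\|x\|_\infty=\sup_t|x_t|$ and $\|x\|_1=\int_0^1|x_t|\,dt$.

\begin{definition}[Adapted Wasserstein distance]
A coupling $(X,Y)$ of two laws $\mu,\nu$ on $C([0,1];\R^d)$ is \emph{bi-causal} if, for every $t$, $Y_{[0,t]}$ is conditionally independent of $X$ given $X_{[0,t]}$, and the same holds with $X$ and $Y$ exchanged. With infima over all such couplings, we set
\[
\AW(\mu,\nu)=\inf\E\|X-Y\|_\infty,\qquad \underline{\AW}(\mu,\nu)=\inf\E\|X-Y\|_1 .
\]
\end{definition}

Clearly $\underline\AW\le\AW$. Both satisfy the triangle inequality, because conditionally independent gluing preserves bi-causality. Both are universally measurable, being infima over a Borel set of couplings. Under a bi-causal coupling, a martingale in the filtration of $X$ or of $Y$ remains a martingale in the joint filtration.

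\begin{setting}\label{set}
Let $\beta\in[0,1]$, $L\ge2$ and $q>\max\{d,2\}$. Let $\Sm$ be the set of symmetric matrices $A$ with $L^{-1}I\le A\le LI$. The class $\calD_\beta$ consists of the laws of solutions to
\begin{equation}\label{eq:sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad \sigma=a^{1/2},\qquad \E|X_0|^q\le L,
\end{equation}
where $b\colon[0,1]\times\R^d\to\R^d$ and $a\colon[0,1]\times\R^d\to\Sm$ are Borel and
\begin{gather*}
|b|\le L,\qquad |b(t,x)-b(t,y)|\le 2L|x-y|^\beta,\\
|a(t,x)-a(s,y)|\le L\big(|x-y|+|t-s|^{1/2}\big).
\end{gather*}
\end{setting}

For $\beta=0$ the H\"older condition on $b$ is void. By \cite{Ve}, equation \eqref{eq:sde} has a pathwise unique strong solution.

\subsection{Adapted empirical measure}

Let $X^{(1)},\dots,X^{(N)}$ be independent with law $\mu\in\calD_\beta$. With
\[
h=N^{-\frac1{d+2+2\beta}},\qquad K(x)=(1+|x|^2)^{-d-2},
\]
we define
\[
k_n(t,y)=K\Big(\frac{y-X^{(n)}_t}{h}\Big),\qquad S=2L^2+\sum_{n=1}^Nk_n,\qquad w_n=\frac{k_n}{S}\,\mathbf 1_{\{t\ge h^2\}}.
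\]

The matrices $a^n_t=a(t,X^{(n)}_t)=\frac{d}{dt}\langle X^{(n)}\rangle_t$ are observed, and we interpolate them as follows. Form the matrix with entries
\[
\min_n\big\{(a^n_t)_{ij}+L|y-X^{(n)}_t|\big\},
\]
project it onto the convex set $\Sm$, and convolve in $y$ with a smooth probability density supported in the ball of radius $1/N$. Call the result $\hat a(t,y)$. Since $\sum_nw_n^2\le\max_nw_n\le(2L^2)^{-1}$, the matrix
\[
\hat\sigma=\Big(\hat a-\sum_{n}w_n^2\,a^n\Big)^{1/2}
\]
is well defined and satisfies $\hat\sigma^2\ge(2L)^{-1}I$.

\begin{definition}[Adapted empirical measure in continuous time]
Let $Y_0$ be drawn uniformly from $X^{(1)}_0,\dots,X^{(N)}_0$, let $W$ be an independent Brownian motion, and let
\begin{equation}\label{eq:est}
dY_t=\sum_{n=1}^Nw_n(t,Y_t)\,dX^{(n)}_t+\hat\sigma(t,Y_t)\,dW_t .
\end{equation}
The \emph{adapted empirical measure} $\hat\mu^N$ is the conditional law of $Y$ given the sample.
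\end{definition}

The coefficients of \eqref{eq:est} are bounded, Lipschitz in $y$ and c\`adl\`ag in $t$, so Picard iteration gives a unique solution. The quadratic variations and integrals involved have pathwise versions which do not depend on $\mu$; see \cite{Ka}. Hence $\hat\mu^N$ is a measurable function of the sample alone.

\begin{definition}[Adapted empirical measure from $T$ time steps]
Suppose that the paths are observed only at the times $k/T$, $0\le k\le T$. Let $\Delta^n_k=X^{(n)}_{k/T}-X^{(n)}_{(k-1)/T}$ and $J=\lceil\sqrt T\rceil$. For $k\ge J$, let $\tilde a^n_{k/T}$ be the projection onto $\Sm$ of
\[
\frac TJ\sum_{j=k-J+1}^k\Delta^n_j(\Delta^n_j)^\top,
\]
and let $\tilde a^n_{k/T}=I$ for $k<J$. Define $\tilde\sigma$ like $\hat\sigma$, with $\tilde a^n$ in place of $a^n$ throughout. Let $\bar X^{(n)}$ be the linear interpolation of the observations and $\underline t=\lfloor Tt\rfloor/T$. Then $\hat\mu^{N,T}$ is the conditional law, given the sample, of the solution to
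\begin{equation}\label{eq:euler}
dY^T_t=\sum_nw_n(\underline t,Y^T_{\underline t})\,d\bar X^{(n)}_t+\tilde\sigma(\underline t,Y^T_{\underline t})\,dW_t,\qquad Y^T_0=Y_0 .
\end{equation}
\end{definition}

\subsection{Main results}

We assume Setting~\ref{set} throughout. The constants $c,C>0$ depend only on $d,\beta,L,q$, and $\rate(N)$ is given by \eqref{eq:rate}. The first theorem bounds the expected error; see Section~\ref{sec:moment} for the proof.

\begin{theorem}[Moment estimate]\label{thm:upper}
For all $\mu\in\calD_\beta$ and $N\ge2$,
\[
\E\big[\AW(\mu,\hat\mu^N)\big]\le C\,\rate(N).
\]
\end{theorem}

Continuous observation is not needed for this rate; see Section~\ref{sec:discrete}.

\begin{theorem}[Discrete observations]\label{thm:discrete}
For all $\mu\in\calD_\beta$, $N\ge2$ and $T\ge N^8$,
\[
\E\big[\AW(\mu,\hat\mu^{N,T})\big]\le C\,\rate(N).
\]
\end{theorem}

For the converse, an \emph{estimator} is any measurable map from $N$ paths to laws on $C([0,1];\R^d)$. Let $\calD_{\rm path}$ be the class of laws of $dX_t=v(t,X)\,dW_t$, $X_0=0$, where $v$ is non-anticipative, takes values in $[1,2]$, and satisfies $|v(t,x)-v(t,y)|\le\|x-y\|_\infty$. The next theorem is proved in Section~\ref{sec:lower}.

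\begin{theorem}[Lower bounds]\label{thm:lower}
For all $N\ge2$ and every estimator $\nu^N$:
\begin{enumerate}[(i)]
\item there is $\mu\in\calD_\beta$, with $X_0=0$, such that $\E[\underline\AW(\mu,\nu^N)]\ge c\,\rate(N)$;
\item there is $\mu\in\calD_{\rm path}$ such that $\E[\AW(\mu,\nu^N)]\ge c\,(\log N)^{-3/2}$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower}(i) give, for $\AW$ and equally for $\underline\AW$,
\[
\inf_{\nu^N}\ \sup_{\mu\in\calD_\beta}\E\big[\AW(\mu,\nu^N)\big]\asymp N^{-\frac{1+\beta}{d+2+2\beta}}+N^{-\frac1d}.
\]

\begin{remark}
The first term is caused by the drift and is present when $a=I$ is known. The second is caused by the volatility in regions that no sample path visits, and is present when $b=0$ is known. It determines the rate exactly when $\beta(d-2)\ge2$. For Lipschitz drifts the rate is thus $N^{-2/(d+4)}$ if $d\le4$ and $N^{-1/d}$ if $d\ge4$. In the latter case a smoother drift cannot help. We do not treat $\beta>1$ for $d\le3$, and the exponent $8$ in Theorem~\ref{thm:discrete} has not been optimized.
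\end{remark}

\section{Notations and preparatory lemmas}\label{sec:prep}

We write $\eps=\rate(N)$ and note that
\begin{equation}\label{eq:eps}
\max\{N^{-2/5},h^2\}\le h^{1+\beta}=(Nh^d)^{-1/2}\le\eps\le2 .
\end{equation}
Let $\kappa=\int K$, $K_h=K(\cdot/h)/(\kappa h^d)$ and $b_h(t,\cdot)=K_h*b(t,\cdot)$. The kernel $K$ is symmetric and has a finite fourth moment. We fix $p=2d+4$ and set
\[
\loc f=\sup_{z\in\R^d}\|f\|_{L^p([0,1]\times B(z,1))},\qquad \chi(y)=e^{-\sqrt{1+|y|^2}}.
\]
All derivatives of $\log\chi$ of order at least one are bounded. Multiplying the solution of a linear equation by a translate of $\chi$ therefore only adds bounded lower-order coefficients to the equation.

Before the mollification, the interpolant defining $\hat a$ is $dL$-Lipschitz and equals $a^n_t$ at $X^{(n)}_t$. Hence $\hat a$ is $dL$-Lipschitz in $y$, and for every $n$
\begin{equation}\label{eq:ahat}
|\hat a(t,y)-a^n_t|+|\hat a(t,y)-a(t,y)|\le C\big(|y-X^{(n)}_t|\wedge1+N^{-1}\big).
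\end{equation}
\emph{Convention:} $c$ and $C$ may change from line to line, and repeated spatial indices $i,j$ are summed.

We use the following known results.

\begin{theorem}\label{thm:pde}
Let $A\colon[0,1]\times\R^d\to\Sm$ be Borel and $dL$-Lipschitz in space, and let $f$ be a Borel vector field with $|f|\le L$.
\begin{enumerate}[(i)]
\item \emph{(\cite{Ar})} The diffusion with drift $f$ and diffusion matrix $A$, started from $x$ at time $0$, has at time $t$ a density which lies between $ct^{-d/2}e^{-C|x-y|^2/t}$ and $Ct^{-d/2}e^{-c|x-y|^2/t}$. For any initial law and any $s>0$, its marginal densities belong to $C([s,1];L^2)\cap L^2([s,1];H^1)$ and solve
\[
\partial_t\rho=\tfrac12\dv(A\nabla\rho)-\dv\big((f-\tfrac12\dv A)\rho\big).
\]
\item \emph{(\cite[Theorem~3.1]{XXZZ} and Sobolev embedding)} There is $\lambda=\lambda(d,L)$ such that
\[
\partial_tu+\tfrac12A^{ij}\partial_{ij}u+f^i\partial_iu-\lambda u+f=0,\qquad u(1,\cdot)=0,
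\]
has a continuous solution with $|u|+|\nabla u|\le\frac12$ and $\loc{\partial_tu}+\loc{\nabla^2u}\le C$.
\item \emph{(\cite[Section~2]{Kr07})} Let $V\in L^p([0,1];W^{1,p})$ solve
\[
\partial_tV+\tfrac12\dv(A\nabla V)+\alpha_1\cdot\nabla V+\alpha_0V=f_0+\dv f_1,\qquad V(1,\cdot)=0,
\]
with $|\alpha_0|+|\alpha_1|\le C$. Then $\|V\|_{L^p}+\|\nabla V\|_{L^p}\le C(\|f_0\|_{L^p}+\|f_1\|_{L^p})$.
\end{enumerate}
\end{theorem}

The bound in (iii) also holds for $\sup|V|$. Indeed, $V$ then solves the backward heat equation with a right-hand side of the same form and size. Since $p>d+2$, the heat kernel and its gradient belong to $L^{p/(p-1)}([0,1]\times\R^d)$.

\begin{theorem}[Theorems 5.1 and 5.12 in \cite{Kr99}]\label{thm:spde}
Let $(B^l)$ be finitely many independent Brownian motions. Consider on $[s,1]\times\R^d$ the equation
\[
dz=\big(\tfrac12A^{ij}\partial_{ij}z+\alpha_1\cdot\nabla z+\alpha_0z\big)dt+\sum_l\big(\gamma_l\cdot\nabla z+\nu_lz\big)dB^l .
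\]
Assume that the coefficients are predictable, that they and each of their spatial derivatives are uniformly bounded, and that $A-\sum_l\gamma_l\gamma_l^\top$ is uniformly positive definite. If $z_s$ is a nonnegative Schwartz function, then there is a unique predictable solution in $L^2(\Omega\times[s,1];H^{-d})$, and it is nonnegative.
\end{theorem}

\subsection{Preparatory lemmas}

\begin{lemma}\label{lem:krylov}
Let $Z$ be an It\^o process in a filtration $(\calH_t)$, with drift bounded by $L+2$ and diffusion matrix in $\Sm$. If $\loc f\le1$, then $\E\exp\big(k\int_0^1f^2(t,Z_t)\,dt\big)\le C_k$ for every $k>0$.
\end{lemma}

\begin{proof}
Krylov's estimate \cite[Chapter~2]{Kr80} states that
\[
\E\Big[\int_\zeta^1|g|(t,Z_t)\,dt\,\Big|\,\calH_\zeta\Big]\le C\|g\|_{L^{d+1}}
\]
for stopping times $\zeta$. Apply it to $g=f^2\mathbf 1_{[s,t]\times Q}$, where $Q$ is a unit lattice cube and $\zeta$ is the first visit to $Q$ after $s$. Given $\calH_s$, the expected number of cubes visited is at most $C$. By H\"older's inequality,
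\[
\E\Big[\int_s^tf^2(\tau,Z_\tau)\,d\tau\,\Big|\,\calH_s\Big]\le C(t-s)^{\frac1{d+1}-\frac1{d+2}} .
\]
Khasminskii's lemma on sufficiently short intervals gives the claim.
\end{proof}

\begin{lemma}\label{lem:fisher}
Let $\rho_t$ be the density of $X_t$ under $\mu\in\calD_\beta$, and let $I(t)=\int|\nabla\sqrt{\rho_t}|^2$. Then $\int_0^1I(t)^{1/2}dt\le C$.
\end{lemma}

\begin{proof}
For $\eta\in(0,1)$ let $H(x)=(x+\eta)\log(1+x/\eta)-x$. Test the equation in Theorem~\ref{thm:pde}(i) with $H'(\rho)=\log(1+\rho/\eta)$. Young's inequality gives
\[
\frac1{4L}\int_s^1\!\!\int\frac{|\nabla\rho_t|^2}{\rho_t+\eta}\,dx\,dt\le\int H(\rho_s)-\int H(\rho_1)+C .
\]
The integral $\int H(\rho_t)$ differs from $\int\rho_t\log(\rho_t+\eta)-\log\eta$ by at most $1$. We have $\rho_s\le Cs^{-d/2}$. Comparison with the density proportional to $e^{-|x|}$ gives $-\int\rho_1\log\rho_1\le C+\E|X_1|\le C$. Letting $\eta\to0$, we get $\int_s^1I\le C\log(e/s)$. By Cauchy--Schwarz on dyadic intervals, $\int_0^1I^{1/2}\le C\sum_{j\ge1}(j2^{-j})^{1/2}$.
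\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $dD_t=\alpha_t\,dt+\gamma_t\,dB_t$ with $|\alpha|\le\ell|D|+\varphi$ and $|\gamma|\le\ell|D|+\psi$, where $\ell\ge1$ and $\varphi,\psi\ge0$ are progressive. Assume $\E\exp(k\int_0^1\ell^2)\le C_k$ for all $k$. Then, for $1<r<2$,
\[
\E\|D\|_\infty\le C_r\|\Xi\|_{L^r},\qquad \Xi=|D_0|+\int_0^1\varphi+\Big(\int_0^1\psi^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\tilde D_t=\exp(-2\int_0^t\ell^2)D_t$. By It\^o's formula,
\[
|\tilde D_t|^2\le|D_0|^2+2\int_0^t\big(|\tilde D|\varphi+\psi^2\big)+M_t
\]
for a local martingale $M$ with $M_0=0$. Lenglart's inequality with exponent $r/2<1$ and Young's inequality yield
\[
\big\|\|\tilde D\|_\infty\big\|_{L^r}\le C_r\big\|(\Xi^2+\|\tilde D\|_\infty\Xi)^{1/2}\big\|_{L^r}\le\tfrac12\big\|\|\tilde D\|_\infty\big\|_{L^r}+C_r\|\Xi\|_{L^r}.
\]
After localization the first term can be absorbed. H\"older's inequality then removes the exponential factor.
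\end{proof}

\section{Moment estimate}\label{sec:moment}

In this section we prove Theorem~\ref{thm:upper}. Since $q>\max\{d,2\}$, we can fix $1<r<r'<2$ with
\begin{equation}\label{eq:r}
r\le\tfrac54,\qquad q>2r,\qquad q\Big(\frac1r-\frac1{r'}\Big)>\frac d2 .
\end{equation}

Let $W^n$ be the Brownian motion driving $X^{(n)}$, and let $\calG$ be the $\sigma$-field of the sample. Let $\mu_0$ be the initial law and $\mu_0^N$ the empirical measure of the points $X_0^{(n)}$. From these points and an independent uniform variable, construct $(X_0,Y_0)$ whose conditional law given $\calG$ is a $\mathcal W_r$-optimal coupling of $\mu_0$ and $\mu^N_0$. Let $W$ be a further independent Brownian motion, and let $X$ solve \eqref{eq:sde}. Then $X$ has law $\mu$ and is independent of $\calG$. We work in the augmented filtration $(\calH_t)$ generated by all initial values and by $B=(W,W^1,\dots,W^N)$.

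With $\sigma^n=(a^n)^{1/2}$, put
\[
\hat b(t,y)=\sum_nw_n(t,y)\,b(t,X^{(n)}_t),\qquad \Gamma=(\hat\sigma,w_1\sigma^1,\dots,w_N\sigma^N).
\]
Then $|\hat b|\le L$ and $\Gamma\Gamma^\top=\hat a$. Equation \eqref{eq:est} is the case $e=0$ of
\begin{equation}\label{eq:Y}
dY_t=\big(\hat b(t,Y_t)+e_t\big)dt+\Gamma(t,Y_t)\,dB_t .
\end{equation}
For use in Section~\ref{sec:discrete}, we allow in the lemmas below any progressive $e$ with $|e_t|\le\eps$.

The first lemma controls where the estimated process spends its time, relative to the sample.

\begin{lemma}\label{lem:dom}
There is a probability $\Q\sim\P$ which agrees with $\P$ on $\calG$, satisfies $\E_\Q[(d\P/d\Q)^k]\le C_k$ for all integers $k\ge1$, and is such that, for a.e.\ $t\in[h^2,1]$, almost surely
\begin{equation}\label{eq:dom}
\Q[Y_t\in dy\mid\calG]\le\frac{S(t,y)}{\kappa Nh^d}\,dy .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} We change the drift. Let $g=0$ for $t<h^2$, and for $t\ge h^2$ let
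\[
g=\frac1{2S}\dv\Big(\hat aS-\sum_nk_na^n\Big)=\frac12\dv\hat a+\frac1{2S}\sum_n(\hat a-a^n)\nabla k_n .
\]
The choice of $K$ gives $|\nabla k_n|\le Ck_n/(h+|y-X^{(n)}_t|)$. Together with \eqref{eq:ahat} and $N^{-1}\le h$, this shows $|g|\le C$. Hence $\vartheta_t=\hat\sigma^{-1}(t,Y_t)(g(t,Y_t)-e_t)$ is bounded by $C$.

Let $\Q_1$ be the Girsanov transform under which $\tilde W=W-\int\vartheta\,dt$ and $W^1,\dots,W^N$ are independent Brownian motions. All moments of $d\P/d\Q_1$ under $\Q_1$ are bounded. Since $\Q_1=\P$ on $\calH_0$ and the sample consists of strong solutions, the joint law of $Y_0$ and the sample is unchanged, and $\tilde W$ is independent of both. The process $Y$ now has drift $(\hat b+g)(t,Y_t)$, with $\tilde W$ in place of $W$.

\textbf{Step 2:} We change the law at time $h^2$. Under $\Q_1$ and given $\calG$, the process $Y$ on $[0,h^2]$ is a driftless diffusion with matrix $\hat a$, started from $\mu_0^N$. The conditional density $f$ of $Y_{h^2}$ depends only on the sample up to time $h^2$. By Theorem~\ref{thm:pde}(i), $f>0$ and
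\[
f(y)\le\frac C{Nh^d}\sum_nK\Big(\frac{y-X_0^{(n)}}h\Big)\le\frac C{Nh^d}\sum_n\xi_nk_n(h^2,y),
\]
where $\xi_n=(1+|X^{(n)}_{h^2}-X^{(n)}_0|/h)^{2d+4}$ has bounded moments of every order. Let $\hat f=(\kappa Nh^d)^{-1}\sum_nk_n(h^2,\cdot)$, which is a probability density. Jensen's inequality gives
\[
\E\int(f/\hat f)^k\hat f\,dy\le C^k\,\E\xi_1^k\le C_k,\qquad k\ge1 .
\]
Define $d\Q=(\hat f/f)(Y_{h^2})\,d\Q_1$. This density is $\calH_{h^2}$-measurable and has conditional mean one given $\calG$. Thus $\Q=\P$ on $\calG$, the dynamics after time $h^2$ are unchanged, and $Y_{h^2}$ has conditional density $\hat f$. Moreover,
\[
\E_\Q\big[(d\P/d\Q)^k\big]=\E_{\Q_1}\big[(f/\hat f)^{k-1}(Y_{h^2})\,(d\P/d\Q_1)^k\big]\le C_k
\]
by Cauchy--Schwarz and the previous display.

\textbf{Step 3:} We compare two solutions of one equation. For $t\ge h^2$ let $\pi_t=\Q[Y_t\in\cdot\mid\calG]$. The increments of the $W^n$ after $t$ are independent of $\calH_t$, so $\pi_t$ depends only on the sample up to time $t$. Apply It\^o's formula to a test function of $Y_t$ and condition on $\calG$. The integral against $\tilde W$ vanishes, and the integrals against $W^n$ commute with the conditioning. We obtain, in the sense of distributions,
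\begin{equation}\label{eq:spde}
d\pi=\Big(\tfrac12\partial_{ij}(\hat a^{ij}\pi)-\dv\big((\hat b+g)\pi\big)\Big)dt-\sum_n\nabla(w_n\pi)\cdot\sigma^n\,dW^n .
\end{equation}

On the other hand, It\^o's formula gives
\[
dS=\sum_n\Big(\tfrac12(a^n)^{ij}\partial_{ij}k_n-b(t,X^{(n)}_t)\cdot\nabla k_n\Big)dt-\sum_n\nabla k_n\cdot\sigma^n\,dW^n .
\]
We have $w_nS=k_n$, and the definition of $g$ implies
\[
\tfrac12\partial_{ij}(\hat a^{ij}S)-\dv(gS)=\tfrac12\sum_n(a^n)^{ij}\partial_{ij}k_n .
\]
So $S$ also solves \eqref{eq:spde}.

Consequently $z=\chi\cdot\big(S/(\kappa Nh^d)-\pi\big)$ solves an equation of the type in Theorem~\ref{thm:spde}. The coefficients and their derivatives are bounded for fixed $N$, and the matrix required to be positive definite is $\hat a-\sum_nw_n^2a^n=\hat\sigma^2$. The process $z$ is bounded in total variation, hence in $H^{-d}$. Its initial value is $z_{h^2}=2L^2\chi/(\kappa Nh^d)\ge0$. Therefore $z\ge0$, which is \eqref{eq:dom}.
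\end{proof}

We now bound the statistical errors. Put $\delta_t=1\wedge\min_n|X_t-X^{(n)}_t|$ and
\begin{align*}
\Xi_1&=\int_0^1|\hat b-b_h|(t,Y_t)\,dt+\Big(\int_0^1\sum_nw_n^2(t,Y_t)\,dt\Big)^{1/2},\\
\Xi_2&=\Big(\int_0^1\delta_t^2\,dt\Big)^{1/2}.
\end{align*}

\begin{lemma}\label{lem:stat}
We have $\|\Xi_1\|_{L^r(\P)}+\|\Xi_2\|_{L^r(\P)}+\|X_0-Y_0\|_{L^r(\P)}\le C\eps$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We localize. Both $X_0$ and $Y_0$ have law $\mu_0$, and all coefficients are bounded. So $\E\|Z\|_\infty^q\le C$ for $Z\in\{X,Y\}$. Suppose that a random variable $\Xi$ satisfies
\begin{equation}\label{eq:local}
\big\|\Xi\,\mathbf 1_{\{\|Z\|_\infty\le R\}}\big\|_{L^{r'}(\P)}\le CR^{d/2}\eps\qquad\text{for all }R\ge1 .
\end{equation}
Split according to the dyadic size of $\|Z\|_\infty$. H\"older's inequality and \eqref{eq:r} give
\[
\|\Xi\|_{L^r(\P)}\le C\eps\sum_{j\ge0}2^{jd/2}\,2^{-jq(1/r-1/r')}\le C\eps .
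\]
It therefore suffices to prove \eqref{eq:local} for $(\Xi_1,Y)$ and for $(\Xi_2,X)$.

\textbf{Step 2:} We estimate $\hat b$ at a fixed point. Fix $t\ge h^2$ and $y$, and omit $t$ from the notation. Let
\[
U=S(\hat b-b_h)=\sum_nk_n\big(b(X^{(n)})-b_h(y)\big)-2L^2b_h(y)
\]
and $\bar S=\E S=2L^2+\kappa Nh^d\,(K_h*\rho)(y)$. We have $|U|\le2LS$. Since $0\le k_n\le1$, the variances of $S$ and $U$ are at most $C\bar S$. In particular $\P[S<\bar S/2]\le C/\bar S$, and so
\[
\E\frac{|U|^2}S\le\frac{2\E|U|^2}{\bar S}+2L^2\bar S\,\P[S<\bar S/2]\le C+\frac{2|\E U|^2}{\bar S}.
\]
Here $\E U=\kappa Nh^d\,\Theta(y)-2L^2b_h(y)$, where by symmetrization
\[
\Theta(y)=\frac12\iint K_h(y-x)K_h(y-x')\big(b(x)-b(x')\big)\big(\rho(x)-\rho(x')\big)\,dx\,dx' .
\]
Write $\rho(x)-\rho(x')$ as a difference of squares and apply Cauchy--Schwarz. With $x=y-hz$ and $x'=y-hz'$, this gives
\[
\frac{|\Theta(y)|^2}{(K_h*\rho)(y)}\le Ch^{2\beta}\iint K(z)K(z')|z-z'|^{2\beta}\big(\sqrt\rho(y-hz)-\sqrt\rho(y-hz')\big)^2dz\,dz' .
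\]
The integral over $y$ of the last square is at most $h^2|z-z'|^2I(t)$. Using \eqref{eq:eps}, we conclude that
\begin{equation}\label{eq:drift}
\frac1{Nh^d}\,\E\int_{|y|\le R}|\hat b-b_h|^2S\,dy\le\frac{CR^d}{Nh^d}+Ch^{2+2\beta}I(t)\le C\eps^2\big(R^d+I(t)\big).
\end{equation}

\textbf{Step 3:} We estimate $\Xi_1$. The interval $[0,h^2]$ contributes at most $Lh^2\le L\eps$. For a.e.\ $t\ge h^2$, \eqref{eq:dom}, \eqref{eq:drift} and the inequality $S\sum_nw_n^2\le1$ give
\begin{align*}
\E_\Q\big[|\hat b-b_h|^2(t,Y_t)\,\mathbf 1_{\{|Y_t|\le R\}}\big]&\le C\eps^2\big(R^d+I(t)\big),\\
\E_\Q\Big[\sum_nw_n^2(t,Y_t)\,\mathbf 1_{\{|Y_t|\le R\}}\Big]&\le C\eps^2R^d .
\end{align*}
By Minkowski's inequality and Lemma~\ref{lem:fisher},
\[
\big\|\Xi_1\mathbf 1_{\{\|Y\|_\infty\le R\}}\big\|_{L^2(\Q)}\le CR^{d/2}\eps .
\]
Since $r'<2$ and $d\P/d\Q$ has bounded moments, \eqref{eq:local} follows.

\textbf{Step 4:} We estimate the other two terms. For $s\in(0,1)$, partition the ball of radius $R$ into at most $C(R/s)^d$ sets of diameter at most $s$. A set of probability $m$ contains $X_t$ and no $X^{(n)}_t$ with probability $m(1-m)^N\le1/N$. Thus
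\begin{align*}
\E\big[\delta_t^2\mathbf 1_{\{|X_t|\le R\}}\big]&\le CR^d\int_0^1s\min\Big\{1,\frac1{Ns^d}\Big\}ds\\
&\le CR^d\Big(N^{-2/d}+\frac{\log N}N\Big)\le CR^d\eps^2,
\end{align*}
which gives \eqref{eq:local} for $\Xi_2$. Finally, as $1<r\le5/4$ and $q>2r$, \cite[Theorem~1]{FG} gives
\[
\E|X_0-Y_0|^r=\E\,\mathcal W_r^r(\mu_0,\mu_0^N)\le C\big(N^{-1/2}+N^{-r/d}\big)\le C\eps^r.\qedhere
\]
\end{proof}

Let $u$ and $u_h$ be the solutions in Theorem~\ref{thm:pde}(ii) for $A=a$, with $f=b$ and $f=b_h$ respectively. Set $\Phi=x+u$ and $\Phi_h=x+u_h$. The next lemma is where the additional power of $h$ is gained.

\begin{lemma}\label{lem:zv}
The difference $v=u_h-u$ satisfies $\sup|v|+\loc{\nabla v}\le Ch^{1+\beta}$.
\end{lemma}

\begin{proof}
In the sense of distributions, $b_h^i-b^i=\partial_jG^{ij}$, where
\[
G^{ij}(t,y)=\frac h\kappa\int_0^1\!\!\int K(z)\,z_j\,b^i(t,y+shz)\,dz\,ds .
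\]
Since $\int K(z)z\,dz=0$, we may subtract $b^i(t,y)$ inside the integral. Hence $|G|\le Ch^{1+\beta}$. Subtracting the equations for $u_h$ and $u$ gives
\begin{align*}
\partial_tv+\tfrac12a^{ij}\partial_{ij}v+b^i\partial_iv-\lambda v&=-(b_h^i-b^i)\partial_i\Phi_h\\
&=G^{ij}\partial_{ij}u_h-\partial_j(G^{ij}\partial_i\Phi_h).
\end{align*}
As $a$ is Lipschitz, the left-hand side can be written in divergence form with bounded lower-order coefficients. For every $z\in\R^d$, each component of $\chi(\cdot-z)v$ then solves an equation as in Theorem~\ref{thm:pde}(iii). Its data satisfy $\|f_0\|_{L^p}+\|f_1\|_{L^p}\le Ch^{1+\beta}$, because $|\nabla\Phi_h|\le C$ and $\loc{\nabla^2u_h}\le C$. The claim follows from that theorem and the observation after it, on taking the supremum over $z$.
\end{proof}

\begin{lemma}\label{lem:couple}
The solution of \eqref{eq:Y} satisfies $\E\|X-Y\|_\infty\le C\eps$.
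\end{lemma}

\begin{proof}
Let $D_t=\Phi(t,X_t)-\Phi_h(t,Y_t)$. By $|\nabla u|\le\frac12$ and Lemma~\ref{lem:zv},
\begin{equation}\label{eq:D}
|X_t-Y_t|\le2|D_t|+C\eps,\qquad |D_0|\le2|X_0-Y_0|+C\eps .
\end{equation}
The It\^o--Krylov formula \cite[Section~2.10]{Kr80} gives
\begin{align*}
d\Phi(t,X_t)&=\lambda u\,dt+\nabla\Phi\,\sigma\,dW,\\
d\Phi_h(t,Y_t)&=\Big(\lambda u_h+\nabla\Phi_h(\hat b-b_h+e)+\tfrac12(\hat a-a)^{ij}\partial_{ij}u_h\Big)dt+\nabla\Phi_h\,\Gamma\,dB,
\end{align*}
with coefficients evaluated at $(t,X_t)$ and $(t,Y_t)$ respectively.

By \eqref{eq:ahat}, we have $|\hat a-a|(t,Y_t)\le C(|X_t-Y_t|+\delta_t+\eps)$. The square root is Lipschitz on matrices bounded below by $(2L)^{-1}I$, so $|\hat\sigma-\sigma|\le C|\hat a-a|+C\sum_nw_n^2$.

Let $F$ be the spatial maximal function of $|\nabla^2u|$ over radii at most one. By \cite[Lemma~2.1]{XXZZ}, $\loc F\le C$ and
\[
|(\nabla\Phi\,\sigma)(t,x)-(\nabla\Phi\,\sigma)(t,y)|\le C|x-y|\big(1+F(t,x)+F(t,y)\big)
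\]
for $(t,x)$ and $(t,y)$ outside a Lebesgue null set. By Krylov's estimate, $X$ and $Y$ spend no time in that set.

These bounds and \eqref{eq:D} show that the coefficients of $D$ are as in Lemma~\ref{lem:gronwall}, with
\begin{align*}
\ell_t&=C\big(1+F(t,X_t)+F(t,Y_t)+|\nabla^2u_h|(t,Y_t)\big),\\
\varphi_t&=C|\hat b-b_h|(t,Y_t)+C\ell_t(\eps+\delta_t),\\
\psi_t&=C\Big(\ell_t\eps+\delta_t+|\nabla v|(t,Y_t)+\Big(\sum_nw_n^2(t,Y_t)\Big)^{1/2}\Big).
\end{align*}
Lemma~\ref{lem:krylov} gives the exponential moments of $\int\ell^2$. Together with Lemma~\ref{lem:zv}, it also shows that $(\int|\nabla v|^2(t,Y_t)\,dt)^{1/2}$ has $L^2$ norm at most $C\eps$. Moreover, $\int\ell\delta\le(\int\ell^2)^{1/2}\,\Xi_2$. We apply Lemma~\ref{lem:gronwall} with an exponent in $(1,r)$, followed by H\"older's inequality and Lemma~\ref{lem:stat}. This gives $\E\|D\|_\infty\le C\eps$, and \eqref{eq:D} completes the proof.
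\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $e=0$ and condition on $\calG$. Then $X\sim\mu$, $Y\sim\hat\mu^N$, and $W$ is a Brownian motion independent of $(X_0,Y_0)$. Since $\sigma$ and $\hat\sigma$ are invertible, both \eqref{eq:sde} and \eqref{eq:est} can be solved for $W$. Up to null sets, $X_{[0,t]}$ therefore generates the same $\sigma$-field as $(X_0,W_{[0,t]})$, and $Y_{[0,t]}$ the same as $(Y_0,W_{[0,t]})$.

Each of the two processes is thus a function of its own past and of the increments of $W$ after $t$. These increments are independent of $(X_0,Y_0,W_{[0,t]})$, so the coupling is bi-causal. Hence $\AW(\mu,\hat\mu^N)\le\E[\|X-Y\|_\infty\mid\calG]$, and Lemma~\ref{lem:couple} applies.
\end{proof}

\section{Discrete observations}\label{sec:discrete}

In this section we prove Theorem~\ref{thm:discrete}. The coefficients of \eqref{eq:est} have Lipschitz constants of order $1/h$, so a direct Gronwall argument would require exponentially many time steps. We instead use the free drift $e$ in \eqref{eq:Y} to make $Y$ track the Euler scheme.

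\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
We keep the probability space of Section~\ref{sec:moment}. Given $\calG$, the coupling $(X,Y^T)$ is bi-causal by the same argument as above. It suffices to show $\E\|X-Y^T\|_\infty\le C\eps$.

\textbf{Step 1:} Let $\bar Y$ solve \eqref{eq:euler} with $dX^{(n)}$ in place of $d\bar X^{(n)}$. It agrees with $Y^T$ on the time grid. Since $\sum_nw_n\le1$,
\[
\E\|\bar Y-Y^T\|_\infty^4\le\sum_n\E\|X^{(n)}-\bar X^{(n)}\|_\infty^4\le CN/T\le C\eps^4 .
\]
The process $\bar Y$ is $(\calH_t)$-adapted, and $d\bar Y=\bar b_t\,dt+\bar\Gamma_t\,dB$ with $|\bar b|+|\bar\Gamma|\le C$.

\textbf{Step 2:} We bound the defect
\[
\varrho_t=|\bar b_t-\hat b(t,\bar Y_t)|+|\bar\Gamma_t-\Gamma(t,\bar Y_t)| .
\]
We have $|\nabla\log K|\le C$. Moving $y$ and all sample points by at most $s$ therefore changes the vector $(k_n/S)_n$ by at most $Cs/h$ in $\ell^1$. The interpolant $\hat a$ is $C$-Lipschitz in $y$, in the sample points and in the matrices $a^n$, with the maximum norm over $n$. It follows that $\hat b$ and $\Gamma$ are $C/h$-Lipschitz in $y$. It also follows that, outside the grid interval containing $h^2$,
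\[
\varrho_t\le\frac Ch\Big(|\bar Y_t-\bar Y_{\underline t}|+\max_n|X^{(n)}_t-X^{(n)}_{\underline t}|\Big)+C\max_n|\tilde a^n_{\underline t}-a^n_t| .
\]

By It\^o's formula, $\Delta^n_j(\Delta^n_j)^\top-\int_{(j-1)/T}^{j/T}a^n_s\,ds$ is a martingale difference of $L^2$ norm at most $C/T$, plus a term of $L^2$ norm at most $CT^{-3/2}$. Also $\E|a^n_s-a^n_t|^2\le C|t-s|$. For $t\ge J/T$ this gives
\[
\E|\tilde a^n_{\underline t}-a^n_t|^2\le C(1/J+J/T)\le CT^{-1/2}.
\]
We bound maxima of squares by sums, and use $\varrho\le C$ on the excluded times. Since $T\ge N^8$,
\[
\E\int_0^1\varrho_t^2\,dt\le CN\big(h^{-2}T^{-1}+T^{-1/2}\big)\le CN^{-3}.
\]

\textbf{Step 3:} Let $\Lambda=C_0h^{-2}$. Let $Y$ solve \eqref{eq:Y} with $e_t$ equal to the projection of $\Lambda(\bar Y_t-Y_t)$ onto the ball of radius $\eps$. This is a Lipschitz equation for $Y$. Let $\zeta$ be the first time at which $|\bar Y-Y|=\eps/\Lambda$. Before $\zeta$ the projection is inactive, so the drift of $|\bar Y-Y|^2$ is at most
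\[
(Ch^{-2}-2\Lambda)|\bar Y_t-Y_t|^2+3\varrho_t^2\le3\varrho_t^2,
\]
provided that $C_0\ge1$ is large enough. By optional stopping,
\[
\P[\zeta\le1]\le C\Lambda^2\eps^{-2}N^{-3}\le C\eps^2,
\]
where we used $h\eps\ge h^{2+\beta}\ge N^{-2/3}$. Since $\E\|\bar Y-Y\|_\infty^2\le C$, we get
\[
\E\|\bar Y-Y\|_\infty\le\eps/\Lambda+C\,\P[\zeta\le1]^{1/2}\le C\eps .
\]
Step~1 and Lemma~\ref{lem:couple} complete the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Two martingales with different volatilities cannot stay close under a bi-causal coupling. The next lemma turns this into a minimax bound. We write $x^1$ for the first coordinate of a path and $|\theta-\theta'|_H$ for the Hamming distance.

\begin{lemma}\label{lem:assouad}
Let $(\|\cdot\|,\mathsf d)$ be either $(\|\cdot\|_1,\underline\AW)$ or $(\|\cdot\|_\infty,\AW)$. For $\theta\in\{0,1\}^m$, let $\mu_\theta$ be a law on paths and $v_\theta\ge0$ a non-anticipative functional. Assume that, for some $\delta,c_1>0$:
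\begin{enumerate}[(a)]
\item under $\mu_\theta$ there is a continuous martingale $M^\theta$ in the canonical filtration with $M^\theta_0=0$, $d\langle M^\theta\rangle_t=v_\theta(t,x)^2dt$, and $M^\theta_t=x^1_t$ for $t\ge\frac12$;
\item $|v_\theta-v_{\theta'}|\le\delta$ and $\int_0^{1/2}|v_\theta(t,x)-v_\theta(t,y)|\,dt\le\|x-y\|$;
\item $\E_{\mu_\theta}\int_0^{1/2}|v_\theta-v_{\theta'}|\,dt\ge c_1\delta\,|\theta-\theta'|_H/m$;
\item $\mathrm{TV}(\mu_\theta^{\otimes N},\mu_{\theta'}^{\otimes N})\le\frac12$ whenever $|\theta-\theta'|_H=1$.
\end{enumerate}
Then every estimator satisfies $\max_\theta\E_\theta[\mathsf d(\mu_\theta,\nu^N)]\ge c\,c_1^2\,\delta$.
\end{lemma}

\begin{proof}
Let $(X,X')$ be a bi-causal coupling of $\mu_\theta$ and $\mu_{\theta'}$, with cost $\omega=\E\|X-X'\|$. The process $R=M^\theta(X)-M^{\theta'}(X')$ is a martingale in the joint filtration. By (a),
\[
\E|R_{1/2}|\le2\int_{1/2}^1\E|R_t|\,dt\le2\omega .
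\]
Doob's weak $L^1$ inequality and the Burkholder--Davis--Gundy inequality give
\[
\E\big[\langle R\rangle_{1/2}^{1/4}\big]\le C\,\E\sup_{t\le1/2}|R_t|^{1/2}\le C\omega^{1/2}.
\]
By the Kunita--Watanabe inequality, $d\langle R\rangle_t\ge(v_\theta(t,X)-v_{\theta'}(t,X'))^2dt$. With (b), this yields
\[
\Xi:=\int_0^{1/2}|v_\theta-v_{\theta'}|(t,X)\,dt\le\langle R\rangle_{1/2}^{1/2}+\|X-X'\| .
\]
As $\Xi\le\delta$, we get $\E\Xi\le\delta^{1/2}\,\E[\Xi^{1/2}]\le C(\delta\omega)^{1/2}$. Hence, by (c),
\[
\mathsf d(\mu_\theta,\mu_{\theta'})\ge c\,c_1^2\,\delta\,\big(|\theta-\theta'|_H/m\big)^2 .
\]
Let $\hat\theta$ minimize $\theta'\mapsto\mathsf d(\mu_{\theta'},\nu^N)$, so that $\mathsf d(\mu_\theta,\nu^N)\ge\frac12\mathsf d(\mu_\theta,\mu_{\hat\theta})$. By (d) and Assouad's lemma \cite[Theorem~2.12]{Ts}, $\max_\theta\E_\theta|\hat\theta-\theta|_H\ge m/4$. Jensen's inequality concludes the proof.
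\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), let $\eta=1/(2k)$ with $k$ a positive integer. Tile $[\frac14,\frac12]\times[0,1]^d$ by the $m=\eta^{-d-2}/4$ cells
\[
Q=(t_Q,x_Q)+[0,\eta^2]\times[0,\eta]^d .
\]
Fix a nonzero function $0\le\phi\in C_c^\infty((0,1)^{1+d})$ and set
\[
\phi_\theta(t,x)=\sum_Q\theta_Q\,\phi\Big(\frac{t-t_Q}{\eta^2},\frac{x-x_Q}\eta\Big).
\]
All processes start at $0$. By Theorem~\ref{thm:pde}(i), for laws in $\calD_\beta$ with this starting point, the densities at times in $[\frac14,\frac12]$ are uniformly bounded above, and uniformly bounded below on $[0,1]^d$. Below, $c_0>0$ is a small constant depending only on $d$ and $\phi$.

\textbf{Step 1:} We perturb the drift. We choose the transformation to a martingale first, and derive the drift from it. Let $a=I$ and
\[
u_\theta=c_0\eta^{2+\beta}\phi_\theta,\qquad b_\theta=-\frac{\partial_tu_\theta+\frac12\Delta u_\theta}{1+\partial_1u_\theta}\,e_1,
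\]
where $e_1$ is the first unit vector. Then $|b_\theta|\le Cc_0\eta^\beta$ and $|\nabla b_\theta|\le Cc_0\eta^{\beta-1}$, so the corresponding law $\mu_\theta$ belongs to $\calD_\beta$.

By It\^o's formula, $M^\theta_t=x^1_t+u_\theta(t,x_t)$ satisfies (a), with
\[
v_\theta(t,x)=|e_1+\nabla u_\theta(t,x_t)| .
\]
Since $|\nabla u_\theta|\le Cc_0\eta^{1+\beta}$ and $|\nabla^2u_\theta|\le Cc_0$, condition (b) holds for $\|\cdot\|_1$ with $\delta=\eta^{1+\beta}$.

We have $\big||e_1+z|-1\big|\ge|z_1|-C|z|^2$. On each cell where $\theta_Q\ne\theta'_Q$, the Lebesgue integral of $|v_\theta-v_{\theta'}|$ is therefore at least $c\delta/m$, provided $c_0$ is small. The lower bound on the density gives (c).

If $|\theta-\theta'|_H=1$, Girsanov's theorem gives
\[
\mathrm{KL}(\mu_\theta^{\otimes N}\,|\,\mu_{\theta'}^{\otimes N})=\frac N2\,\E_{\mu_\theta}\int_0^1|b_\theta-b_{\theta'}|^2(t,x_t)\,dt\le CN\eta^{d+2+2\beta}.
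\]
By Pinsker's inequality, (d) holds for $k=\lceil CN^{1/(d+2+2\beta)}\rceil$. Lemma~\ref{lem:assouad} gives the lower bound $cN^{-(1+\beta)/(d+2+2\beta)}$.

\textbf{Step 2:} We perturb the volatility. Let $b=0$, $v_\theta=1+c_0\eta\,\phi_\theta$ and $a_\theta=v_\theta^2I$. Then $a_\theta$ is Lipschitz in space and $\frac12$-H\"older in time, with constants at most $Cc_0$. So $\mu_\theta\in\calD_\beta$. Conditions (a), (b) and (c) hold with $M^\theta=x^1$ and $\delta=\eta$.

Suppose that $\theta$ and $\theta'$ differ only at $Q$. By pathwise uniqueness, the two solutions driven by the same Brownian motion agree until $(t,X_t)$ first visits $Q$. After such a visit, $X_{t_Q+\eta^2}$ lies within $C\eta$ of $x_Q$ with conditional probability at least $\frac12$. By the upper bound on the density, a visit has probability at most $C\eta^d$. The total variation in (d) is thus at most $CN\eta^d$. Taking $k=\lceil CN^{1/d}\rceil$ gives the lower bound $cN^{-1/d}$. Together with Step~1, this proves (i).

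\textbf{Step 3:} We prove (ii). Now let $k=\lceil\log_2(2N)\rceil$ and $m=2^k$. Let $\Delta_1x,\dots,\Delta_kx$ be the increments of $x^1$ over $k$ equal subintervals of $[0,\frac14]$, and let $s(x)\in\{\pm1\}^k$ be their signs. Index the coordinates of $\theta$ by sign vectors, and set
\[
g(x)=\min\Big\{k^{-3/2},\tfrac12\min_j|\Delta_jx|\Big\},\qquad v_\theta(t,x)=1+\theta_{s(x)}\,g(x)\,\mathbf 1_{\{t\ge1/4\}} .
\]
The function $g$ is $1$-Lipschitz for $\|\cdot\|_\infty$. If $s(x)\ne s(y)$, then $g(x)$ and $g(y)$ are both at most $\|x-y\|_\infty$. Hence $v_\theta$ is $1$-Lipschitz and defines a law $\mu_\theta\in\calD_{\rm path}$. Conditions (a) and (b) hold for $\|\cdot\|_\infty$, with $M^\theta=x^1$ and $\delta=k^{-3/2}$.

On $[0,\frac14]$ the process is a Brownian motion, so $s(X)$ is uniform and independent of $g(X)$. A union bound gives $\P[\min_j|\Delta_jX|\le c\delta]\le\frac12$ for small $c$. Thus $\E g(X)\ge c\delta$, and (c) follows. Changing one coordinate of $\theta$ changes the solution only on an event of probability $2^{-k}\le1/(2N)$, which gives (d). Lemma~\ref{lem:assouad} completes the proof.
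\end{proof}

\end{document}
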